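# Eigenvalues of random matrix products: failure of the large deviation principle, and the strong law under a first moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sert conjectured that the Jordan projection of a Zariski dense random walk satisfies a large deviation principle with the same rate function as the Cartan projection. We disprove this. Every real semisimple group of rank at least two carries a finitely supported Zariski dense walk whose Jordan projection satisfies no large deviation principle at all. In $\mathrm{SL}_2(\mathbb R)$ the same happens for a walk with a finite exponential moment. We also prove the strong law of large numbers for the spectral radius under a first moment alone, answering a question of Aoun and Sert.

## 1. Introduction

Let $g_1,g_2,\dots$ be independent matrices with law $\mu$, and put $L_n=g_n\cdots g_1$. Write $\rho$ for the spectral radius.

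### 1.1 Large deviations

Let $G$ be the group of real points of a connected semisimple linear algebraic group over $\mathbb R$. Let $\kappa,\lambda:G\to\mathfrak a^+$ be its Cartan and Jordan projections. For $\mathrm{SL}_d(\mathbb R)$ these list the logarithms of the singular values and of the eigenvalue moduli, respectively. Call $\mu$ *Zariski dense* if its support generates a Zariski dense semigroup.

A sequence $Z_n$ satisfies a *large deviation principle* (LDP) with rate function $I$ if, for all closed $F$ and open $O$,
$$\limsup\tfrac1n\log\mathbb P(Z_n\in F)\le-\inf_F I,\qquad \liminf\tfrac1n\log\mathbb P(Z_n\in O)\ge-\inf_O I .$$
In particular, when $F\subset O$,
$$\limsup\tfrac1n\log\mathbb P(Z_n\in F)\le\liminf\tfrac1n\log\mathbb P(Z_n\in O).\tag{1}$$

Sert [S] proved an LDP for $\kappa(L_n)/n$ when $\mu$ is Zariski dense and has a finite exponential moment. He conjectured that $\lambda(L_n)/n$ satisfies an LDP with the same rate function ([S, Conjecture 6.2]; see also [BS, §5.15]). Besides the partial results of [S, §6], the best previous results I know are these:

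- Boulanger, Mathieu, Sert and Sisto proved the conjecture for finitely supported measures on simple groups of rank one [BMSS, Corollary 1.5].
- Xiao, Grama and Liu proved large deviation estimates for the spectral radius of positive matrices [XGL].

**Theorem A.** *Suppose $G$ has real rank at least two. Let $\alpha\ne\beta$ be simple restricted roots, and let $\Phi=\omega_\alpha+\omega_\beta$ be the sum of their fundamental weights. There are a finitely supported Zariski dense measure $\mu$ and constants $c_1<c_2$ such that, for all large $n$:*

1. *$\mathbb P\big(\Phi(\lambda(L_n))\le c_1n\big)\ge 3^{-n}$ if $n$ is even;*
2. *$\mathbb P\big(\Phi(\lambda(L_n))\le c_2n\big)\le (0.3)^n$ if $n$ is odd;*
3. *$\mathbb P\big(\Phi(\kappa(L_n))\le c_2n\big)\le (0.3)^n$.*

*Hence $\lambda(L_n)/n$ satisfies no LDP. Along even $n$ it also violates the large deviation upper bound given by the Cartan rate function.*

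Together with [BMSS], this gives a dichotomy.

**Corollary.** *Let $G$ be simple and noncompact. Sert's conjecture holds for all finitely supported Zariski dense measures on $G$ if and only if $G$ has real rank one.*

Theorem A also gives counterexamples for a single spectral radius. For $\mathrm{SL}_d(\mathbb R)$, $d\ge3$, with the first and last simple roots, $\Phi(\lambda(g))=\log\rho(\mathrm{Ad}\,g)$. For $\mathrm{SL}_2(\mathbb R)^2$ we have $\Phi(\lambda(g,h))=\log\rho(g\otimes h)$. So the LDP for the spectral radius fails for a finitely supported, strongly irreducible, proximal walk on $4\times4$ matrices.

In rank one the conjecture fails once the support is allowed to be unbounded.

**Theorem B.** *There is a Zariski dense measure on $\mathrm{SL}_2(\mathbb R)$ with a finite exponential moment for which $\frac1n\log\rho(L_n)$ satisfies no LDP.*

### 1.2 The strong law

Put $N(g)=\log\max(\|g\|,\|g^{-1}\|)$. When $\mathbb EN(g_1)<\infty$, let $\ell_1\ge\dots\ge\ell_d$ be the Lyapunov exponents. Almost sure convergence of $\frac1n\log\rho(L_n)$ to $\ell_1$ was known under each of the following hypotheses:

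- strong irreducibility and an exponential moment (Guivarc'h; Benoist and Quint [BQ]);
- a second moment (Aoun and Sert [AS]);
- a first moment, strong irreducibility and proximality (Péneau [P]).

Under a first moment alone, Aoun and Sert proved convergence in $L^1$ and left almost sure convergence open [AS, §1].

**Theorem C.** *Let $\mu$ be any probability measure on $\mathrm{GL}_d(\mathbb C)$ with $\int N\,d\mu<\infty$. Write $\rho_1\ge\dots\ge\rho_d$ for the eigenvalue moduli. Then $\frac1n\log\rho_i(L_n)\to\ell_i$ almost surely, for every $i$.*

### 1.3 Method

The starting point is the notion of *admissibility* in Noethen's convergence proof for the Ginelli algorithm [N, §§2.5, 4]. He measures the transversality needed to control a propagated subspace by one parameter $\delta$. He then uses three facts:

- a singular value gap controls the propagation, with a loss of $1/\delta$;
- admissibility is generic;
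- $\delta$ may decay subexponentially without changing any exponential rate.

We apply these ideas to products closed up into a cycle. Related transversality estimates appear in Benoist's work on Schottky semigroups [B] and in the avalanche principle [GS].

For Theorem A, a generic choice makes all junctions in a word uniformly admissible, except at two kinds of "gates". The loss at a gate measures the length of a palindrome. A cyclic word can carry linearly many free digits that cancel at both kinds of gates, but only if its length is even. For Theorem C, we show that the two halves of $L_n$ are admissible for each other in both orders, with $\delta=e^{-o(n)}$.

## 2. Admissibility in a cyclic product

Let $v,f$ be unit vectors in a Euclidean space, and let $0<\delta\le1$. A nonzero operator $F$ is *$\delta$-admissible for $(v,f)$* if $|\langle Fv,f\rangle|\ge\delta\|F\|$.

**Lemma 1.** *If $F_1,\dots,F_r$ are $\delta$-admissible and $\|S_j-vf^{\mathsf T}\|\le\delta^2/8$ for all $j$, then*
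$$\rho(S_1F_1\cdots S_rF_r)\ge(\delta/2)^r\prod_j\|F_j\|.$$

*Proof.* Normalize $\|F_j\|=1$. Let $\|\xi\|\le\delta/4$ and $y=F_j(v+\xi)$. Then $|\langle y,f\rangle|\ge3\delta/4$ and $\|y\|\le5/4$. Hence
$$S_jy=\langle y,f\rangle(v+\xi'),\qquad \|\xi'\|\le\frac{(\delta^2/8)(5/4)}{3\delta/4}\le\frac\delta4 .$$
By iteration, the $k$-th power of the product has norm at least $\frac34(3\delta/4)^{rk}$. Take $k$-th roots. ∎

## 3. The construction in higher rank

### 3.1 Standard facts and notation

We use the structure theory of real semisimple groups [K, BQ]. For each simple restricted root $\gamma$, fix a homomorphism $\mathrm{SL}_2(\mathbb R)\to G$ coming from an $\mathfrak{sl}_2$-triple in $\mathfrak g_{-\gamma}\oplus\mathfrak a\oplus\mathfrak g_\gamma$. Let $u_\gamma(s),\bar u_\gamma(s),h_\gamma(s),w_\gamma$ be the images of
$$\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\s&1\end{pmatrix},\quad\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\quad\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
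Then $h_\gamma(e^t)=\exp(tH_\gamma)$, where $\gamma(H_\gamma)=2$ and $\gamma'(H_\gamma)\le0$ for the other simple roots $\gamma'$. The element $w_\gamma$ acts on $\mathfrak a$ by $H\mapsto H-\gamma(H)H_\gamma$. The fundamental weights $\omega_\gamma$ are the basis dual to the $H_\gamma$.

Let $H_0\in\mathfrak a$ be the element on which every simple root equals $1$. Let $z_\gamma=\exp H'_\gamma$, where $\gamma(H'_\gamma)=0$ and every other simple root equals $1$ on $H'_\gamma$. Then $z_\gamma$ commutes with the copy of $\mathrm{SL}_2$ attached to $\gamma$.

Let $N^+$ and $N^-$ be the unipotent groups of the positive and negative roots. Let $N_\gamma^\pm\subset N^\pm$ be obtained by omitting the roots proportional to $\gamma$. The groups $N_\gamma^\pm$ are normalized by the same copy of $\mathrm{SL}_2$.

We use Tits' representations (see [S, §2] or [BQ]). For each simple root $\gamma$ there is an irreducible algebraic representation $\pi_\gamma$ on a Euclidean space, with orthogonal restricted weight spaces, such that:

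**(R1)** The highest weight is $\chi_\gamma=n_\gamma\omega_\gamma$ for a positive integer $n_\gamma$, and its weight space is a line. Every other weight is $\chi_\gamma-\gamma$ minus a nonnegative integer combination of simple roots.

**(R2)** $\log\|\pi_\gamma(g)\|=\chi_\gamma(\kappa(g))$ and $\log\rho(\pi_\gamma(g))=\chi_\gamma(\lambda(g))$.

Each $\omega_\gamma$ is nonnegative on $\mathfrak a^+$. Let $\Pi_\gamma$ be the orthogonal projection onto the highest weight line. For $R>1$ write $R^H=\exp((\log R)H)$. By (R1),
$$\|R^{-\chi_\gamma(H)}\pi_\gamma(R^H)-\Pi_\gamma\|\le1/R\qquad\text{if }H\in\mathfrak a^+\text{ and }\gamma(H)\ge1.\tag{2}$$

Finally, $G$ is irreducible in the Zariski topology, and every nonempty subset that is open in the Lie topology is Zariski dense.

### 3.2 Storing and comparing digits

The parameter $R$ will be chosen last. Put $D=R^{H_0}$. For $s\in\{1,2\}$ define the *digit matrices*
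$$X_s=\bar u_\beta(s)\,D\,u_\alpha(s),\qquad Y_s=\bar u_\alpha(s)\,D\,u_\beta(s).$$
For example, in $\mathrm{SL}_3(\mathbb R)$,
$$X_s=\begin{pmatrix}R&Rs&0\\0&1&0\\0&s&R^{-1}\end{pmatrix},\qquad Y_s=X_s^{\mathsf T}.$$

For a digit string $\sigma=s_1\dots s_p$, let $\sigma^*$ be its reversal. Put $[\sigma]=\sum_js_jR^{1-j}$ and $X_\sigma=X_{s_1}\cdots X_{s_p}$, and define $Y_\sigma$ likewise.

Since $\alpha-\beta$ is not a root, $u_\alpha$ commutes with $\bar u_\beta$, and $u_\beta$ commutes with $\bar u_\alpha$. Also $D\bar u_\gamma(s)=\bar u_\gamma(s/R)D$ and $u_\gamma(s)D=Du_\gamma(s/R)$. So for strings $\sigma,\tau$ of lengths $p,q$,
$$X_\sigma=\bar u_\beta([\sigma])\,D^p\,u_\alpha([\sigma^*]),\qquad Y_\tau=\bar u_\alpha([\tau])\,D^q\,u_\beta([\tau^*]).\tag{3}$$

For $\gamma\in\{\alpha,\beta\}$, call $M\in G$

- a *$\gamma$-gate* if $M=Pw_\gamma z_\gamma^{\,j}Q$ with $P\in N_\gamma^-$, $Q\in N_\gamma^+$ and $j\in\mathbb N$;
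- *$\gamma$-generic* if $\Pi_\gamma\,\pi_\gamma\big(u_\gamma(s)M\bar u_\gamma(s')\big)\,\Pi_\gamma\ne0$ for all $s,s'\in\{1,2\}$.

The $\gamma$-generic elements form a nonempty Zariski open set.

**Lemma 2.** *There is a finite set $\mathcal Z_\alpha$ of nonzero operators, independent of $R$ and $M$, with the following property. Fix $M$, either an $\alpha$-gate or $\alpha$-generic. Let $\sigma,\tau$ have lengths $p,q\ge1$. If $M$ is a gate, let $m$ be the length of the longest common prefix of $\sigma^*$ and $\tau$. If $M$ is generic, let $m=0$. Then*
$$\pi_\alpha(X_\sigma MY_\tau)=c\,R^{\,n_\alpha((p+q)\omega_\alpha(H_0)-m)}\,(Z+o(1)).$$
*Here $Z\in\mathcal Z_\alpha$, the number $c$ lies in a finite subset of $\mathbb R\setminus\{0\}$ depending only on $M$, and $o(1)\to0$ as $R\to\infty$, uniformly in $\sigma,\tau$.*

*The same holds with $\alpha,\beta$ interchanged and $X,Y$ interchanged.*

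*Proof.* Drop the subscript $\alpha$ from $\pi,\chi,\Pi,u,\bar u,h,w,z$. Put $H=(p+q)H_0-mH_\alpha$, so that the power of $R$ in the statement is $R^{\chi(H)}$. By (3),
$$X_\sigma MY_\tau=\bar u_\beta([\sigma])\,W\,u_\beta([\tau^*]),\qquad W=D^pu([\sigma^*])\,M\,\bar u([\tau])D^q .$$
Each bracket equals the first digit of its string, up to $o(1)$. So the two outer factors are within $o(1)$ of a fixed finite subset of $G$, and it suffices to prove the statement for $W$.

If $M$ is generic, (2) gives $R^{-\chi(H)}\pi(W)=c\,\Pi+o(1)$, with at most four possible values $c\ne0$.

Now let $M=Pwz^jQ$, and put $\Delta=[\sigma^*]-[\tau]$. In $\mathrm{SL}_2$ we have $u(r)w\bar u(r')=u(r-r')w$. Therefore
$$W=P'\,z^j\,D^pu(\Delta)wD^q\,Q',$$
where
$$P'=D^pu([\sigma^*])Pu(-[\sigma^*])D^{-p},\qquad Q'=D^{-q}\bar u(-[\tau])Q\bar u([\tau])D^q.$$
The inner conjugates of $P$ and $Q$ stay in compact subsets of $N_\alpha^-$ and $N_\alpha^+$. Since $p,q\ge1$, both $P'$ and $Q'$ are $1+o(1)$.

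*Case $\sigma^*\ne\tau$.* Pad both strings with zeros. They first differ at place $m+1$. So $\Delta=\theta R^{-m}$, where $\theta=\theta_0+o(1)$ and $\theta_0\in\{\pm1,\pm2\}$. The identity $u(\Delta)w=\bar u(1/\Delta)h(\Delta)u(-1/\Delta)$ gives
$$D^pu(\Delta)wD^q=\bar u(R^{m-p}/\theta)\;h(\theta)R^H\;u(-R^{m-q}/\theta).$$
We have $\alpha(H)=p+q-2m\ge1$, and every other simple root is at least $p+q$ on $H$. Also $m\le\min(p,q)$. By (2),
$$R^{-\chi(H)}\pi(W)=e^{j\chi(H'_\alpha)}\,\theta_0^{\,n_\alpha}\;\pi(\bar u(r))\,\Pi\,\pi(u(r'))+o(1)$$
for some $r,r'\in\{0,\pm\frac12,\pm1\}$.

*Case $\sigma^*=\tau$.* Now $p=q=m$ and $\Delta=0$, and $D^pwD^p=wR^H$. We have $\alpha(H)=0$, and every other simple root is at least $2$ on $H$. Let $\Pi'$ be the projection onto the weight spaces of the weights $\chi-i\alpha$, $i\ge0$. Then
$$R^{-\chi(H)}\pi(W)=e^{j\chi(H'_\alpha)}\,\pi(w)\,\Pi'+o(1).$$

In every case the limiting operator, apart from its scalar factor, is nonzero and belongs to a finite list independent of $M$. ∎

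### 3.3 Making all junctions admissible

**Lemma 3.** *There are $\delta\in(0,1]$, unit vectors $v_\gamma,f_\gamma$ for $\gamma\in\{\alpha,\beta\}$, elements $A,B\in G$ and a nonempty open set $\mathcal O\subset G$, all independent of $R$, with the properties below. Call $g$ a $\gamma$-separator if $\|c\,\pi_\gamma(g)-v_\gamma f_\gamma^{\mathsf T}\|<\delta^2/8$ for some $c\in\mathbb R$.*

1. *$|\langle Zv_\gamma,f_\gamma\rangle|\ge2\delta\|Z\|$ for every $Z\in\mathcal Z_\gamma$.*
2. *$B$ is an $\alpha$-gate and a $\beta$-separator. $A$ is a $\beta$-gate and an $\alpha$-separator.*
3. *Every $T\in\mathcal O$ is $\beta$-generic and an $\alpha$-separator. Its inverse is $\alpha$-generic and a $\beta$-separator.*

*Proof.* Let $w_0\in G$ represent the longest Weyl element, so that $\mathrm{Ad}(w_0)H_0=-H_0$. For $(k,l)\in G^2$ put
$$(k_\alpha,l_\alpha)=(k,l),\qquad(k_\beta,l_\beta)=(l^{-1}w_0,\;w_0^{-1}k^{-1}).$$
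For both values of $\gamma$, require that:

- $\Pi_\gamma\pi_\gamma(l_\gamma)\,Z\,\pi_\gamma(k_\gamma)\Pi_\gamma\neq0$ for every $Z\in\mathcal Z_\gamma$;
- $k_\gamma$ and $l_\gamma$ lie in the open Bruhat cell $N^-Z_G(\mathfrak a)N^+$.

These are finitely many Zariski open conditions on $(k,l)$. Each is satisfiable; for the first kind this follows from irreducibility of $\pi_\gamma$. Fix a pair satisfying all of them. Choose unit vectors such that $v_\gamma f_\gamma^{\mathsf T}$ is proportional to $\pi_\gamma(k_\gamma)\Pi_\gamma\pi_\gamma(l_\gamma)$. Then property 1 holds for some $\delta$.

We have $N^-=N_\beta^-\exp(\mathfrak g_{-\beta}\oplus\mathfrak g_{-2\beta})$ and $N^+=\exp(\mathfrak g_\beta\oplus\mathfrak g_{2\beta})N_\beta^+$. By (R1), $\chi_\alpha+i\beta$ is not a weight of $\pi_\alpha$ for $i\ne0$. So the two exponential factors, and also $w_\beta$, leave $\Pi_\alpha$ unchanged under multiplication on either side. The Bruhat decompositions of $k$ and $l$ therefore give $P\in N_\beta^-$ and $Q\in N_\beta^+$ such that $\pi_\alpha(Pw_\beta)\Pi_\alpha\pi_\alpha(Q)$ is a nonzero multiple of $v_\alpha f_\alpha^{\mathsf T}$.

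By (2), suitable multiples of $\pi_\alpha(z_\beta^{\,j})$ converge to $\Pi_\alpha$. Thus $A=Pw_\beta z_\beta^{\,j}Q$ is an $\alpha$-separator for large $j$. The element $B$ is obtained in the same way from $(k_\beta,l_\beta)$. This proves property 2.

Finally, $T=k_\alpha\exp(jH_0)l_\alpha$ has inverse $k_\beta\exp(jH_0)l_\beta$. For large $j$, (2) shows that $T$ is an $\alpha$-separator and $T^{-1}$ is a $\beta$-separator. These two conditions thus define a nonempty open subset of $G$. Intersect it with the nonempty Zariski open set where $T$ is $\beta$-generic and $T^{-1}$ is $\alpha$-generic. ∎

### 3.4 The alphabet

Fix $C\in\mathcal O$ and a basis $(\xi_i)$ of $\mathfrak g$. Choose $t>0$ so small that
$$\mathcal T=\{C\}\cup\{C\exp(t\xi_i),\ C\exp(\sqrt2\,t\xi_i)\}_i\subset\mathcal O .$$
The alphabet $\mathcal A$ has four *digit letters* $x_1,x_2,y_1,y_2$, and the *special letters* $a$, $b$ and $t_T$ for $T\in\mathcal T$. Define
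$$\psi(x_s)=X_s,\qquad\psi(y_s)=C^{-1}Y_sC,$$
$$\psi(b)=X_1BY_1C,\qquad\psi(a)=C^{-1}Y_1AX_1,\qquad\psi(t_T)=C^{-1}Y_1TX_1,$$
and extend $\psi$ multiplicatively to words.

For every $R$, the set $\psi(\mathcal A)$ generates a Zariski dense semigroup. Indeed, the Zariski closure of this semigroup is a group, so it contains
$$\psi(y_1x_1)^{-1}\psi(t_T)=X_1^{-1}(C^{-1}T)X_1 .$$
It therefore contains each one-parameter group $X_1^{-1}\exp(\mathbb R\xi_i)X_1$, and hence equals $G$.

## 4. The matching graph

Regard $w\in\mathcal A^n$ as a cyclic word indexed by $\mathbb Z/n$.

If $w_i=b$, let $r_i\ge0$ be maximal such that, for each $1\le j\le r_i$, the pair $(w_{i-j},w_{i+j})$ is $(x_1,y_1)$ or $(x_2,y_2)$. For these $j$, join $i-j$ to $i+j$ by a *$b$-edge*.

If $w_i=a$, define $r_i$ and the *$a$-edges* in the same way, using the pairs $(y_1,x_1)$ and $(y_2,x_2)$.

This defines a multigraph $\Gamma(w)$ on $\mathbb Z/n$, in which a double edge counts as a cycle. Each vertex meets at most one edge of each kind. Adjacent vertices carry the same digit, and special positions are isolated. Let $e(w)=\sum r_i$ be the number of edges and $n_*(w)$ the number of special letters.

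**Lemma 4.** *If $\Gamma(w)$ contains a cycle, then $n$ is even and $w$ contains no letter $t_T$.*

*Proof.* A cycle alternates between the two kinds of edges, and between $x$-letters and $y$-letters. Traverse it so that $b$-edges go from $x$ to $y$ and $a$-edges go from $y$ to $x$. Every step then moves forward, from some $i-j$ to $i+j$. So the arcs $[i-j,i+j)$ of these steps cover each point of $\mathbb Z/n$ the same positive number of times.

The arc of a $b$-edge consists of $j$ letters $x$, one $b$, and $j-1$ letters $y$. The arc of an $a$-edge consists of $j$ letters $y$, one $a$, and $j-1$ letters $x$. The cycle has equally many edges of each kind. Hence $w$ has as many $x$'s as $y$'s, as many $a$'s as $b$'s, and no other letters. ∎

**Lemma 5.** *The number of $w\in\mathcal A^n$ such that $\Gamma(w)$ has no cycle and $2(n-e(w))\le k$ is at most $\sum_{j\le k}\binom nj|\mathcal A|^j$.*

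*Proof.* Mark the vertices of degree less than two. There are at most $\sum_i(2-\deg i)=2(n-e(w))$ of them. We show that the marked set and the letters on it determine $w$.

All special positions are marked. An unmarked vertex has both kinds of edges, so its neighbours are its reflections in the nearest special positions on its left and right. Its letter is an $x$ if the next special letter on its right is $b$, and a $y$ if that letter is $a$. Since there is no cycle, following edges from it leads to a marked vertex. This determines its digit. ∎

Put $\vartheta=\Phi(H_0)$. For a digit string $\sigma$, let $x_\sigma$ and $y_\sigma$ be the corresponding words in $x$-letters and $y$-letters.

**Proposition 6.** *There are $K,R_0$ such that the following hold for every $R\ge R_0$.*

*(i) For every $w\in\mathcal A^n$,*
$$\Phi(\lambda(\psi(w)))\ge\big(\vartheta n-e(w)-2n_*(w)\big)\log R-Kn .$$

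*(ii) If $w=x_\sigma\,b\,y_{\sigma^*}\,a$ has length $n$, then*
$$\Phi(\lambda(\psi(w)))\le(\vartheta-1)(n+2)\log R+K .$$

*Proof.* Call $X_\sigma MY_\tau$ an *$\alpha$-piece* if $M\in\{B,C^{-1}\}$ and both strings are nonempty. Call $Y_\sigma MX_\tau$ a *$\beta$-piece* if $M\in\{A\}\cup\mathcal T$ and both strings are nonempty. Only finitely many $M$ occur. So Lemmas 2 and 3 give $K_0,R_0$ with the following property. For $R\ge R_0$, the image $F$ of any $\gamma$-piece under $\pi_\gamma$ is $\delta$-admissible for $(v_\gamma,f_\gamma)$, and
$$\Big|\tfrac1{n_\gamma}\log\|F\|-\big((p+q)\omega_\gamma(H_0)-m\big)\log R\Big|\le K_0.\tag{4}$$

(i) Write out $\psi(w)$ as a cyclic product, and cancel the factors $CC^{-1}$ between consecutive $Y$'s. There are $n+n_*(w)$ digit matrices. Between two consecutive ones there is:

- nothing, if both are $X$'s or both are $Y$'s;
- $B$ or $C^{-1}$, when passing from an $X$ to a $Y$;
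- $A$ or an element of $\mathcal T$, when passing from a $Y$ to an $X$.

Suppose first that only $X$'s occur, so that $\psi(w)=X_\sigma$. By (3), $\Pi_\gamma\pi_\gamma(X_\sigma^{\,j})\Pi_\gamma=R^{jn\chi_\gamma(H_0)}\Pi_\gamma$ for all $j\ge1$. Hence $\Phi(\lambda(\psi(w)))\ge\vartheta n\log R$. The case of only $Y$'s is the same.

Otherwise, cut the cyclic product at each passage from $Y$ to $X$. This expresses a conjugate of $\psi(w)$ as an alternating product of $\alpha$-separators from the finite set $\{A\}\cup\mathcal T$ and at most $n$ $\alpha$-pieces.

A piece with middle factor $C^{-1}$ has $m=0$. Consider a piece whose middle factor $B$ comes from $w_i=b$. Read outward from $B$, each of its two strings consists of the digit $1$ supplied by $b$, then the digits of a run of digit letters, then at most one digit supplied by another special letter. Therefore $m\le r_i+2$.

Lemma 1, (4) and (R2) now give
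$$\omega_\alpha(\lambda(\psi(w)))\ge\Big(n\,\omega_\alpha(H_0)-\sum_{i:\,w_i=b}(r_i+2)\Big)\log R-K_1n,$$
with $K_1$ independent of $R$ and $w$.

Cutting instead at each passage from $X$ to $Y$ gives $\beta$-pieces separated by the $\beta$-separators $B$ and $C^{-1}$. So the same inequality holds for $\omega_\beta$, with $a$ in place of $b$. Add the two inequalities.

(ii) Put $\zeta=1\sigma1$, a string of length $(n+2)/2$. Then $\psi(w)$ is conjugate both to $(X_\zeta BY_{\zeta^*})A$ and to $(Y_{\zeta^*}AX_\zeta)B$. The bracketed factors are an $\alpha$-piece and a $\beta$-piece, each with $p=q=m=(n+2)/2$. Bound the spectral radius by the norm, apply (4) to each piece, and add. ∎

## 5. Proof of Theorem A

The alphabet $\mathcal A$ and the constant $K$ do not depend on $R$. Make the following choices in order.

- Choose $\varepsilon>0$ with $\sum_{j\le11\varepsilon n}\binom nj|\mathcal A|^j\le(1.1)^n$ for all large $n$.
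- Choose $0<\eta\le1/20$ with $2\eta^\varepsilon\le1/4$.
- Choose $R\ge R_0$ with $K\le\varepsilon\log R$.

Give each digit letter probability $(1-\eta)/4$, and divide the mass $\eta$ equally among the special letters. Let $\mu$ be the image of this distribution under $\psi$. It is finitely supported and Zariski dense.

The product $L_n$ has the law of $\psi(w)$ for a word $w$ with $n$ independent letters. Each word has probability at most $4^{-n}$, and
$$\mathbb P(n_*(w)>\varepsilon n)\le2^n\eta^{\varepsilon n}\le4^{-n}.\tag{5}$$
Set $c_1=(\vartheta-1+\varepsilon)\log R$ and $c_2=(\vartheta-1+2\varepsilon)\log R$.

**Statement 1.** For large even $n$, all $2^{n/2-1}$ words of Proposition 6(ii) satisfy $\Phi(\lambda(\psi(w)))\le c_1n$. Their total probability is a positive constant times $(\sqrt2(1-\eta)/4)^n$, and $\sqrt2(1-\eta)/4>1/3$.

**Statement 2.** Suppose $n_*(w)\le\varepsilon n$ and $\Phi(\lambda(\psi(w)))\le c_2n$. Proposition 6(i) gives $n-e(w)\le5\varepsilon n$. If $n$ is odd, $\Gamma(w)$ has no cycle, by Lemma 4. By Lemma 5 there are at most $(1.1)^n$ such words. With (5), the probability is at most $(0.275)^n+4^{-n}$, which is at most $(0.3)^n$ for large $n$.

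**Statement 3.** Suppose $n_*(w)\le\varepsilon n$ and $\Phi(\kappa(\psi(w)))\le c_2n$. Put $w'=w\,t_C$. By (R2) and submultiplicativity of norms,
$$\Phi(\lambda(\psi(w')))\le c_2n+O(1).$$
Proposition 6(i) gives $n+1-e(w')\le5\varepsilon n+O(1)$. The word $w'$ contains $t_C$, so $\Gamma(w')$ has no cycle. For large $n$, Lemma 5 leaves at most $(1.1)^{n+1}$ possibilities for $w$. Conclude as before.

Finally, take $F=\{\Phi\le c_1\}$ and $O=\{\Phi<c_2\}$. Statements 1 and 2 contradict (1), so $\lambda(L_n)/n$ satisfies no LDP. The same argument applies to $\Phi(\lambda(L_n))/n$. By statement 3, the Cartan rate function is at least $\log(10/3)$ on $O\supset F$. Statement 1 violates the corresponding upper bound on $F$. ∎

**Remark.** The discrepancy between the Jordan and Cartan rates is not caused by periodicity. Replace $\mu$ by the lazy measure $(1-\eta')\mu+\eta'\delta_{\mathrm{id}}$. Note that $c_1\ge0$, by statement 1.

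Fix $c\in(c_1,c_2)$. Choose $\varepsilon'>0$ with $c\le(1-\varepsilon')c_2$ and $(0.3)^{1-\varepsilon'}\le0.31$. Then choose $\eta'\in(0,0.01]$ so small that more than $\varepsilon'n$ lazy steps occur with probability at most $4^{-n}$. Conditioning on the number of lazy steps gives, for all large $n$,
$$\mathbb P(\Phi(\kappa(L_n))\le cn)\le(0.31)^n+4^{-n},\qquad\mathbb P(\Phi(\lambda(L_n))\le c_1n)\ge\eta'(0.33)^n .$$
The second bound uses zero or one lazy step, according to the parity of $n$. So the conjecture also fails for this lazy walk.

## 6. Proof of Theorem B

Let $k=2^{16}$. Embed the free group on $x,z,y_1,\dots,y_k$ in $\mathrm{SL}_2(\mathbb R)$ as a convex cocompact Schottky group. Its orbit map is a quasi-isometric embedding. So there is $c>0$ with $\log\rho(g)\ge c|g|_{\rm cyc}$, where $|g|_{\rm cyc}$ is the cyclically reduced length.

Put $m_j=(2j)!$ for $j\ge1$. For a positive word $h$ of length $m_j$ in $y_1,\dots,y_k$, define
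$$g_h=h\,z\,h^{-1}x^{-m_j},$$
and call $j$ its *level*. Let $\mu$ spread mass $2^{-m_j}$ uniformly over level $j$. Put the remaining mass, which is at least $1/2$, on $x$.

Since $\log\|g_h\|=O(m_j)$, the measure has a finite exponential moment. Its support generates a nonabelian free group, so it is Zariski dense.

**Times $n=m_j+1$.** For $h$ of level $j$, the product $g_hx^{m_j}$ is conjugate to $z$. Hence, for large $j$,
$$\mathbb P(\log\rho(L_n)\le cn/20)\ge4^{-n}.\tag{6}$$

**Times $n=(2j+1)!$.** A step of level above $j$ occurs with probability at most $2n\,2^{-m_{j+1}}$, which is at most $8^{-n}$ for large $j$. Suppose no such step occurs, and $|L_n|_{\rm cyc}\le n/10$. Let $g_{h_1},\dots,g_{h_r}$ be the factors other than $x$, from left to right.

The exponent sums of $z$ and $x$ in $L_n$ are $r$ and $n-r-\sum|h_i|$. Both are at most $n/10$ in absolute value, so $\sum|h_i|\ge0.8n$.

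The element $L_n$ is conjugate to $\prod_i z\,h_i^{-1}x^{e_i}h_{i+1}$ for some integers $e_i$, with $h_{r+1}=h_1$. No $z$ can cancel. Let $p_i$ be the length of the longest common prefix of $h_i$ and $h_{i+1}$. Then
$$n/10\ge|L_n|_{\rm cyc}\ge\sum_{i<r}(|h_i|-p_i)\ge0.8n-m_j-\sum_{i<r}p_i .$$
Thus $\sum_{i<r}p_i\ge n/2$ for large $j$.

Condition only on which steps equal $x$ and on the levels of the others. The $h_i$ are then independent and uniform, so
$$\mathbb E\big[k^{p_i/2}\mid h_1,\dots,h_i\big]\le\sum_{l\ge0}k^{l/2}k^{-l}\le2 .$$
Markov's inequality bounds the probability of $\sum_{i<r}p_i\ge n/2$ by $2^nk^{-n/4}=8^{-n}$. Therefore
$$\mathbb P(\log\rho(L_n)<cn/10)\le2\cdot8^{-n}$$
at these times. Together with (6), this contradicts (1). ∎

## 7. Proof of Theorem C

We use the following theorem of Furstenberg–Kifer [FK] and Hennion [H], recalled in [AS, §2]. There is a proper subspace $E\subset\mathbb C^d$, invariant under the support of $\mu$, such that every $\mu$-stationary probability measure $\nu$ on the projective space of $\mathbb C^d/E$ satisfies
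$$\int\varphi\,d\nu=\ell_1,\qquad\text{where }\ \varphi([v])=\int\log\frac{\|gv\|}{\|v\|}\,d\mu(g).$$

It follows that
$$\tfrac1m\mathbb E\log\|L_mv\|\to\ell_1\quad\text{uniformly over unit vectors }v\in\mathbb C^d/E.\tag{7}$$
Indeed, for any sequence of unit vectors $v_m$, the left side is the integral of the continuous function $\varphi$ against the average of the laws of $[L_iv_m]$, $0\le i<m$. Every limit point of these averages is stationary.

The next lemma says that the almost sure law for the norm survives reordering of the factors, even when the order changes with $n$.

**Lemma 7.** *For each $n$, let $(i_1,\dots,i_{k(n)})$ be a deterministic list of distinct elements of $\{1,\dots,n\}$, and put $M_n=g_{i_{k(n)}}\cdots g_{i_1}$. Then almost surely $\log\|M_n\|=k(n)\ell_1+o(n)$.*

*Proof.* Fix $\varepsilon>0$. By (7) and the definition of $\ell_1$, there is $m$ such that
$$\mathbb E\log\|L_m\|\le m(\ell_1+\varepsilon),\qquad\mathbb E\log\|L_mv\|\ge m(\ell_1-\varepsilon)$$
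for all unit $v\in\mathbb C^d/E$. Choose $K>0$ with $\mathbb E(N(g_1)-K)^+\le\varepsilon$.

Split the list into $J=\lfloor k(n)/m\rfloor$ consecutive blocks of length $m$, with products $B_1,\dots,B_J$. The remaining factors change the logarithm of the norm by at most $m\max_{i\le n}N(g_i)$. This is almost surely $o(n)$.

Fix a unit vector $v_0\in\mathbb C^d/E$, and put $v_j=B_jv_{j-1}$. Define
$$\xi_j^-=\log\frac{\|v_j\|}{\|v_{j-1}\|},\qquad\xi_j^+=\log\|B_j\|.$$
Then $\sum_j\xi_j^-\le\log\|B_J\cdots B_1\|\le\sum_j\xi_j^+$.

Let $\hat\xi_j^\pm$ be the point of $[-mK,mK]$ nearest to $\xi_j^\pm$. Since $|\xi_j^\pm|$ is at most the sum of $N(g_i)$ over block $j$,
$$|\xi_j^\pm-\hat\xi_j^\pm|\le\sum_{i\in\text{block }j}(N(g_i)-K)^+.\tag{8}$$
So the total truncation error is at most $\sum_{i\le n}(N(g_i)-K)^+$. This bound does not depend on the list. By the scalar strong law, it is almost surely at most $2\varepsilon n$ for large $n$.

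By (8), conditionally on the earlier blocks, $\hat\xi_j^-$ has mean at least $m(\ell_1-2\varepsilon)$ and $\hat\xi_j^+$ has mean at most $m(\ell_1+2\varepsilon)$. By the Azuma–Hoeffding inequality, each of the two sums $\sum_j\hat\xi_j^\pm$ differs from the sum of its conditional means by more than $\varepsilon n$ with probability at most
$$2\exp\big(-\varepsilon^2n/(8m^2K^2)\big).$$
This is summable in $n$. By Borel–Cantelli, almost surely $|\log\|M_n\|-k(n)\ell_1|\le5\varepsilon n+o(n)$. Let $\varepsilon\to0$ along a sequence. ∎

*Proof of Theorem C.* For $d=1$ this is the scalar strong law. Suppose next that $\ell_1>\ell_2$. Write $L_n=QP$, where $P=L_{\lfloor n/2\rfloor}$.

Apply Lemma 7 to $P$, $Q$, $QP$ and $PQ$. Apply it also to $\wedge^2P$ and $\wedge^2Q$, for which the top exponent is $\ell_1+\ell_2$. Writing $\sigma_i$ for singular values, we get almost surely
$$\delta_n:=\frac{\min(\|QP\|,\|PQ\|)}{\|P\|\,\|Q\|}=e^{-o(n)},\qquad\eta_n:=\max_{M\in\{P,Q\}}\frac{\sigma_2(M)}{\sigma_1(M)}=e^{-n(\ell_1-\ell_2)/2+o(n)}.$$

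By the singular value decomposition, there are unit vectors such that $P/\|P\|$ is within $\eta_n$ of $uv^*$, and $Q/\|Q\|$ is within $\eta_n$ of $u'v'^*$. After division by $\|P\|\|Q\|$, the products $QP$ and $PQ$ are within $2\eta_n$ of $(v'^*u)\,u'v^*$ and $(v^*u')\,uv'^*$, respectively. Hence
$$|v'^*u|\ge\delta_n-2\eta_n,\qquad|v^*u'|\ge\delta_n-2\eta_n .$$
This is admissibility at both junctions of the cyclic product. Taking the trace of $QP$ gives, for large $n$,
$$d\,\rho(L_n)\ge|\operatorname{tr}QP|\ge\big((\delta_n-2\eta_n)^2-2d\eta_n\big)\|P\|\|Q\|=e^{n\ell_1+o(n)}.$$
Since $\rho(L_n)\le\|L_n\|$, we conclude that $\frac1n\log\rho(L_n)\to\ell_1$ almost surely.

In general, let $s$ be the multiplicity of $\ell_1$. The walk $\wedge^sL_n$ has a finite first moment and top exponent $s\ell_1$. Either it is one-dimensional or this exponent is simple, so the cases above apply to it. The inequalities
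$$\rho(\wedge^sL_n)\le\rho(L_n)^s\le\|L_n\|^s$$
then give the theorem for $i=1$.

Finally, apply the case $i=1$ to each exterior power and use $\rho(\wedge^ig)=\rho_1(g)\cdots\rho_i(g)$. ∎
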